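\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Nstar{\N^*}
\newcommand\pow{\mathcal{P}}
\newcommand\fin{\mathrm{fin}}
\newcommand\CO{\operatorname{CO}}
\newcommand\St{\operatorname{St}}
\newcommand\covM{\operatorname{cov}(\mathcal{M})}
\newcommand\calA{\mathcal{A}}
\newcommand\calC{\mathcal{C}}
\newcommand\cee{\mathfrak{c}}
\newcommand\bee{\mathfrak{b}}
\newcommand\dee{\mathfrak{d}}
\newcommand\CH{\mathsf{CH}}
\newcommand\MA{\mathsf{MA}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\restr{\mathbin{\upharpoonright}}

\begin{document}

\title{When does $\Nstar$ have a universal autohomeomorphism?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\Nstar$ has an autohomeomorphism that is universal for all
autohomeomorphisms of compact zero-dimensional $F$-spaces of weight at
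most~$\cee$ if and only if $\cee\le\aleph_2$ and $\pow(\N)$ has the weak
Freese-Nation property.
In particular there is one in the $\aleph_2$-Cohen model.
Universality for just the closed subspaces of~$\Nstar$ already requires a
$K$-Lusin set of cardinality~$\cee$, so under Martin's Axiom it is equivalent
to~$\CH$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper asks what one has to assume to obtain a universal
autohomeomorphism of $\Nstar=\beta\N\setminus\N$.

An autohomeomorphism~$h$ of a space~$X$ is \emph{universal} for a class of
autohomeomorphisms if for each member $g:Z\to Z$ of the class some embedding
$e:Z\to X$ satisfies $h\circ e=e\circ g$.
When no class is mentioned we mean the class of all autohomeomorphisms of
closed subspaces of~$\Nstar$.

In \cite{HvM} Hart and van Mill showed that $\Nstar$ has a universal
autohomeomorphism if the Continuum Hypothesis holds, and that a trivial
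autohomeomorphism is never universal.
Under~$\CH$ the closed subspaces of~$\Nstar$ are, up to homeomorphism, the
compact zero-dimensional $F$-spaces of weight at most~$\cee$, so their
autohomeomorphism is universal for all of these.
The general existence problem is Question~12 in~\cite{Problems}, where a
version for autohomeomorphisms without fixed points is also posed.
We know of no earlier answer in any model in which $\CH$~fails and non-trivial
autohomeomorphisms exist.

Our main result identifies the exact hypothesis under which the conclusion
of~\cite{HvM} holds for $F$-spaces, and extends that conclusion to actions of
monoids.

\begin{theorem}\label{thm.main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\cee\le\aleph_2$ and $\pow(\N)$ has the weak Freese-Nation
  property.
\item[(b)] Every monoid~$M$ with $|M|\le\cee$ has an action on~$\Nstar$ into
  which every action of~$M$ on a compact zero-dimensional $F$-space of weight
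  at most~$\cee$ embeds equivariantly, as a nowhere dense $P$-set.
\item[(c)] Some autohomeomorphism of~$\Nstar$ is universal for all
  autohomeomorphisms of compact zero-dimensional $F$-spaces of weight at
  most~$\cee$.
\item[(d)] Every compact zero-dimensional $F$-space of weight at most~$\cee$
  embeds into~$\Nstar$.
\end{enumerate}
If these hold then $\Nstar$ also has an autohomeomorphism without fixed points
that is universal for all autohomeomorphisms without fixed points of such
spaces.
\end{theorem}

Statement~(a) holds under~$\CH$, and also after adding $\aleph_2$~Cohen reals
to a model of~$\CH$, see \cite{FKS,FS}.
So a universal autohomeomorphism is consistent with~$\lnot\CH$.
The monoid $(\N,+)$ gives a universal continuous self-map in the same models.

Statement~(d) has a history of its own.
It was proved in the $\aleph_2$-Cohen model by Dow, Frankiewicz and
Zbierski~\cite{DFZ}, and consistent counterexamples were given by van~Douwen
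and van~Mill~\cite{vDvM} and by Dow and Vermeer~\cite{DV}.
We have not found the implication from~(d) to~(a) in the literature.
Its closest relative is Geschke's theorem~\cite{Geschke} that complete Boolean
algebras of cardinality greater than~$\aleph_2$ are not tightly
$\sigma$-filtered.

When (d) fails there are fewer spaces to take care of, and a universal
autohomeomorphism might exist for that reason.
Our second result, a theorem of~$\ZFC$, puts strong limits on this.

\begin{theorem}\label{thm.test}
There is a closed subspace~$X$ of~$\Nstar$ with an autohomeomorphism~$\sigma$
that is universal for all autohomeomorphisms of closed subspaces of~$\Nstar$.
If $X$~can be embedded into~$\Nstar$ in such a way that $\sigma$~extends to a
continuous self-map of~$\Nstar$, then there is a $K$-Lusin set of
cardinality~$\cee$, and hence $\bee=\aleph_1$ and $\dee=\cee$.
\end{theorem}

Thus, under Martin's Axiom, $\Nstar$~has a universal autohomeomorphism if and
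only if $\CH$~holds, even though $\MA+\lnot\CH$ is consistent with the
existence of nowhere trivial autohomeomorphisms~\cite{SS}.
There is no universal autohomeomorphism in the Hechler, Laver and Mathias
models, where $\bee>\aleph_1$, nor in the random and Sacks models, where
$\dee<\cee$ (see~\cite{Blass}).
There is none in the Miller model either, as Haberl, Szewczak and
Zdomskyy~\cite{HSZ} proved that it has no $K$-Lusin set of cardinality~$\cee$.

The proof in~\cite{HvM} rests on a homeomorphism extension theorem.
We work instead with closed invariant subsets of shifts, and embed a system by
recording the orbits of its points, a device found in Baayen's
tract~\cite{Baayen}.
For the dual problem, in which embeddings are replaced by surjections, see
Brian's paper~\cite{Brian}.

\section{Some preliminaries}

From now on spaces are compact, Hausdorff and zero-dimensional.
Basic facts about~$\Nstar$ can be found in~\cite{vM}, and about Boolean
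algebras in~\cite{Handbook}.
We write $\CO(X)$ for the algebra of clopen subsets of~$X$ and $\St(B)$ for
the Stone space of~$B$.

The cozero sets of a space are the countable unions of clopen sets.
Disjoint cozero sets of a closed subspace are the traces of disjoint cozero
sets of the whole space.
A space is an \emph{$F$-space} if any two disjoint cozero sets can be
separated by a clopen set.
A closed set is a \emph{$P$-set} if it misses the closure of every
$F_\sigma$-set that it misses.

Since $\beta\N$ and $\Nstar$ embed into each other, a space~$X$ embeds
into~$\Nstar$ if and only if $\CO(X)$ is a quotient of~$\pow(\N)$.
Sikorski's theorem says that a homomorphism from a subalgebra of~$B$ to a
complete algebra extends to all of~$B$.
As $\pow(\N)$ contains a free algebra on $\cee$~generators, it follows that
every complete algebra of cardinality at most~$\cee$ is a quotient
of~$\pow(\N)$.

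A Boolean algebra~$B$ has the \emph{weak Freese-Nation property}~\cite{FKS}
if there is a map $W:B\to[B]^{\le\aleph_0}$ such that whenever $a\le b$ there
is $c\in W(a)\cap W(b)$ with $a\le c\le b$.
The property passes from~$\pow(\N)$ to~$\pow(\N)/\fin$: assign to a class the
classes of all sets that $W$~assigns to its countably many members.

An uncountable subset of~$\N^\N$ is a \emph{$K$-Lusin set}~\cite{BH} if for
every $f\in\N^\N$ only countably many of its members are pointwise below~$f$.
Then only countably many of its members are eventually below~$f$.
So a $K$-Lusin set of cardinality~$\cee$ yields $\bee=\aleph_1$ and
$\dee=\cee$.

\section{What if there is no large $K$-Lusin set?}\label{sec.test}

In this section we prove Theorem~\ref{thm.test}.
The pair $(X,\sigma)$ will have many fixed points, but its invariant closed
$G_\delta$-sets will have few invariant clopen subsets.
An extension of~$\sigma$ to~$\Nstar$ turns this into a statement about
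bounded subsets of~$\N^\N$.

\subsection*{The example}

For a set~$S$ let $E(S)$ be the algebra of regular open subsets of~$2^S$.
If $S\subseteq S'$ then we regard $E(S)$ as a subalgebra of~$E(S')$, via the
projection.
For $k\in S$ let $[k]$ be the set of points with $k$th coordinate~$1$.
Because $2^S$~is ccc, each element of~$E(S)$ belongs to~$E(S_0)$ for some
countable~$S_0$; so $|E(S)|=\cee$ if $|S|=\cee$.
The elements $[k]$ with $k\in S'\setminus S$ are independent over~$E(S)$.
With Sikorski's theorem this gives:
\begin{itemize}
\item[$(\dagger)$] a homomorphism from $E(S)$ to a complete algebra extends
  to~$E(S')$, with arbitrarily prescribed values at the~$[k]$ with
  $k\in S'\setminus S$.
\end{itemize}

We define disjoint sets $K_\xi$ for $\xi<\omega_1$, writing
$K_{<\xi}=\bigcup_{\eta<\xi}K_\eta$.
Let $K_0$ be a set of cardinality~$\cee$ and for $\xi>0$ let
\[
K_\xi=\{\xi\}\times E(K_{<\xi})\times\{-1,1\}.
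\]
The members of the $K_\xi$ with $\xi>0$ will be called \emph{codes}.
Put $K=\bigcup_{\xi<\omega_1}K_\xi$ and $E=E(K)$.
Then $E$~is complete, $|E|=\cee$, and $E=\bigcup_{\xi<\omega_1}E(K_{<\xi})$.

The space~$X$ consists of the points $x=\langle x_n:n\in\Z\rangle$
of~$\St(E)^\Z$ that satisfy
\begin{equation}\label{eq.code}
[k]\in x_n \iff e\in x_{n+j}
\end{equation}
for all codes $k=\langle\xi,e,j\rangle$ and all $n\in\Z$.
This is a closed set, and the shift, given by $\sigma(x)_n=x_{n+1}$, is an
autohomeomorphism of it.

\subsubsection*{The space $X$ embeds into $\Nstar$}
Every $e\in E$ occurs in codes with $j=1$ and with $j=-1$, so
by~\eqref{eq.code} each~$x_n$ determines $x_{n+1}$ and~$x_{n-1}$.
Hence $x\mapsto x_0$ embeds $X$ into~$\St(E)$.
And $\St(E)$ embeds into~$\Nstar$ because $E$~is complete and of
cardinality~$\cee$.

\subsubsection*{The shift is universal}
Let $g$ be an autohomeomorphism of a closed subset~$F$ of~$\Nstar$, and let
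$\pi:\pow(\N)\to\CO(F)$ be the surjection $A\mapsto A^*\cap F$.
We define a homomorphism $Q:E\to\pow(\N)$ on the algebras $E(K_{<\xi})$ in
turn, using~$(\dagger)$ at successor steps and Sikorski's theorem at limits.
For $k\in K_0$ choose $Q([k])$ so that the sets $\pi Q([k])$ run
through~$\CO(F)$.
When we reach a code $k=\langle\xi,e,j\rangle$ the set $Q(e)$ is known, and we
choose $Q([k])$ such that
\[
\pi Q([k])=\{y\in F: g^j(y)\in\pi Q(e)\}.
\]
Because $\pi Q$ is onto, $u(y)=\{e\in E:y\in\pi Q(e)\}$ defines an embedding
of~$F$ into~$\St(E)$.
The sequence $\langle u(g^n(y)):n\in\Z\rangle$ satisfies~\eqref{eq.code} by
the choice of the~$Q([k])$.
Sending $y$ to this sequence embeds $F$ into~$X$ and carries $g$ to~$\sigma$.

\subsubsection*{There are few invariant clopen sets}
We prove that \emph{if $Z$ is a closed $G_\delta$-subset of~$X$ with
$\sigma[Z]=Z$, then only countably many relatively clopen subsets~$O$ of~$Z$
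satisfy $\sigma[O]=O$}.

For a subalgebra~$A$ of~$E$ write $x\sim_Ay$ if $x_n\cap A=y_n\cap A$ for
all~$n$.
Say that a subset of~$X$ is \emph{described by~$A$} if it is a finite Boolean
combination of sets $\{x:e\in x_n\}$ with $e\in A$ and $n\in\Z$.
Every clopen set is described by a finite subalgebra, so there is a countable
subalgebra~$D$ such that $Z$~is a union of $\sim_D$-classes.
By closing off in $\omega$~steps we enlarge~$D$ and find a countable
$S\subseteq K$ such that $D\subseteq E(S)$, and $e\in D$ for every code
$\langle\xi,e,j\rangle$ in~$S$.

Put $A_\xi=E(S\cup K_{<\xi})$.
Let $A_0^-=D$, and $A_\xi^-=\bigcup_{\eta<\xi}A_\eta$ if $\xi>0$.
Then $D\subseteq A_\xi^-\subseteq A_\xi$, and $e\in A_\xi^-$ for every code
$\langle\eta,e,j\rangle$ in $S\cup K_{<\xi}$.

We first show that points can be mixed: if $x,y\in X$ satisfy
$x\sim_{A_\xi^-}y$ and if $N\subseteq\Z$, then there is $z\in X$ with
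\[
z_n\cap A_\xi=
\begin{cases}
x_n\cap A_\xi&\text{if }n\in N,\\
y_n\cap A_\xi&\text{if }n\notin N.
\end{cases}
\]
Use this formula to define the~$z_n$ on~$A_\xi$.
For a code $k=\langle\eta,e,j\rangle$ in $S\cup K_{<\xi}$ the four statements
$[k]\in x_n$, $e\in x_{n+j}$, $e\in y_{n+j}$ and $[k]\in y_n$ are equivalent,
so $z$~satisfies~\eqref{eq.code} for~$k$.
Now extend all~$z_n$ simultaneously to the algebras~$A_\eta$ with $\eta>\xi$.
At a limit take any ultrafilters that extend those obtained so far.
In the step from $A_\eta$ to~$A_{\eta+1}$ each code $k=\langle\eta,e,j\rangle$
in $K_\eta\setminus S$ has $e\in A_\eta$.
So \eqref{eq.code} tells us whether $[k]$ should be in~$z_n$, and
$(\dagger)$~lets us comply.

Now let $O$ be relatively clopen in~$Z$ and invariant.
Let $\xi$ be minimal such that $O=Z\cap C$ for some~$C$ described by~$A_\xi$.
The description of~$C$ mentions only a finite set~$N$ of coordinates; take~$m$
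such that $N+m$ is disjoint from~$N$.
By invariance $O=Z\cap\sigma^{-m}[C]$, and $\sigma^{-m}[C]$ is described
by~$A_\xi$ using only the coordinates in~$N+m$.
Suppose that $x,y\in Z$ and $x\sim_{A_\xi^-}y$, and let $z$ be as above.
Then $z\sim_Dx$, so $z\in Z$.
The first description of~$O$ shows that $x\in O$ iff $z\in O$, and the second
that $z\in O$ iff $y\in O$.

So no point of~$O$ is $\sim_{A_\xi^-}$-equivalent to a point
of~$Z\setminus O$.
By compactness these two sets are separated by a set described by~$A_\xi^-$.
If $\xi$ were positive then that set would be described by some~$A_\eta$ with
$\eta<\xi$, contrary to minimality.
Hence $O$~is the trace on~$Z$ of one of the countably many sets described
by~$D$.

\subsection*{The $K$-Lusin set}

Assume that $X\subseteq\Nstar$ and that $h:\Nstar\to\Nstar$ is a continuous
map that extends~$\sigma$.
Being universal, $\sigma$~has infinitely many fixed points.
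So we can find fixed points~$p_i$ of~$\sigma$ and pairwise disjoint subsets
$C_i$ of~$\N$ with $p_i\in C_i^*$, for $i\in\N$.
Choose $B_i\subseteq\N$ with $B_i^*=C_i^*\cap h^{-1}[C_i^*]$; note that
$p_i\in B_i^*$.

For $H\subseteq\N$ let $O_H=\bigl(\bigcup_{i\in H}C_i\bigr)^*$ and choose
$R_H\subseteq\N$ with
\[
R_H^*=O_H\mathbin{\triangle}h^{-1}[O_H].
\]
If $p\in B_i^*$ then $p$ and $h(p)$ both lie in~$C_i^*$, which is contained in
or disjoint from~$O_H$; hence $p\notin R_H^*$.
So each $R_H\cap B_i$ is finite and we can choose $f_H\in\N^\N$ such that all
members of $R_H\cap B_i$ are smaller than~$f_H(i)$.

Let $f\in\N^\N$ and put
\[
V=\bigcup_{i\in\N}\{n\in B_i:n\ge f(i)\}
\qquad\text{and}\qquad
Z=\bigcap_{n\in\Z}\sigma^n[X\cap V^*].
\]
Then $Z$~is an invariant closed $G_\delta$-subset of~$X$ that contains
every~$p_i$.
If $f_H\le f$ then $R_H\cap V=\emptyset$, so for $x\in Z$ we have $x\in O_H$
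iff $\sigma(x)\in O_H$.
That is, $O_H\cap Z$ is an invariant relatively clopen subset of~$Z$.
This set determines~$H$, because $H=\{i:p_i\in O_H\cap Z\}$.
We conclude that $f_H\le f$ for only countably many~$H$.

In particular $H\mapsto f_H$ is countable-to-one, and
$\{f_H:H\subseteq\N\}$ is a $K$-Lusin set of cardinality~$\cee$.
This proves Theorem~\ref{thm.test}.

\smallskip
The same conclusion follows if $h$~is merely universal for the
autohomeomorphisms without fixed points.
The space $X\times\{0,1\}$ embeds into~$\Nstar$, and its autohomeomorphism
given by $(x,0)\mapsto(x,1)$ and $(x,1)\mapsto(\sigma(x),0)$ has no fixed
points.
If $h$~extends this map then $h^2$ extends the copy of~$\sigma$
on~$X\times\{0\}$.

\section{The weak Freese-Nation property}\label{sec.WFN}

We turn to Theorem~\ref{thm.main}.
The implications from~(b) to~(c) and from~(c) to~(d) are immediate.
Here we derive~(b), and the last sentence of the theorem, from~(a).

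Fix a monoid~$M$, with unit~$1$, of cardinality at most~$\cee$.
An \emph{$M$-space} is a space on which $M$~acts, from the left, by continuous
maps.
Fix also a non-empty metrizable $M$-space~$Y$; to obtain~(b) one takes a single
point.
In Steps~1 and~2 we construct, in~$\ZFC$, an $M$-space~$P$ that is universal
for the relevant $M$-spaces that map to~$Y$.
In Step~3 we show that (a) makes $P$ homeomorphic to~$\Nstar$.

For trivial $M$ and~$Y$ the construction is a version of those of Dow and
Hart~\cite{DH} and Avil\'es and Brech~\cite{AB}, and Step~2 is the familiar
way of defining homomorphisms on tightly $\sigma$-filtered algebras,
see~\cite{Koppelberg}.
What we add is that separating sets are adjoined freely, a whole orbit at a
time.

We need two characterizations of~$\covM$, see \cite[Section~2.4]{BJ}.
First, $\kappa<\covM$ if and only if for any $\kappa$~dense subsets of a
countable partial order there is a filter that meets them all.
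Second, by Bartoszy\'nski's theorem, $\kappa<\covM$ if and only if for any
$\kappa$~members of~$\N^\N$ there is a function that agrees with each of them
infinitely often.

\subsection*{Step 1}

Let $T=Y\times2^{\cee\times M}$.
For $x\in T$ we denote the coordinates in the second factor by $x(\alpha,m)$.
We let $M$ act on~$T$ by the given action on~$Y$ and by
$(mx)(\alpha,n)=x(\alpha,nm)$.
For $S\subseteq\cee\times M$ let $x\restr S$ be the projection of~$x$
to~$Y\times2^S$.
A subset of~$T$, or of a subspace of~$T$, \emph{depends on~$S$} if membership
in it is determined by~$x\restr S$.

There are $\cee$~cozero sets in~$T$, each depends on a countable set, and
$\cee$~has uncountable cofinality.
So there is a sequence $\langle(U_\alpha,V_\alpha):\alpha<\cee\rangle$ of pairs
of disjoint cozero sets of~$T$ in which every such pair occurs $\cee$~times,
and such that $U_\alpha$ and~$V_\alpha$ depend on $\alpha\times M$.
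We call $\alpha$ \emph{free} if $U_\alpha=V_\alpha=\emptyset$.

The space~$P$ is the set of $x\in T$ that satisfy, for each
$(\alpha,m)\in\cee\times M$, the condition
\begin{equation}\label{eq.P}
mx\in U_\alpha\implies x(\alpha,m)=1
\qquad\text{and}\qquad
mx\in V_\alpha\implies x(\alpha,m)=0.
\end{equation}
Each condition defines a closed set.
Condition $(\alpha,m)$ for~$nx$ is condition $(\alpha,mn)$ for~$x$, so $P$~is
an $M$-space.
Its projection to~$Y$ is equivariant.
We write $G_\alpha=\{x\in P:x(\alpha,1)=1\}$ and collect the properties
of~$P$ that we need.

\subsubsection*{Gluing}
For $k=(\alpha,m)$ choose a countable $d(k)\subseteq\alpha\times M$ on which
the sets $\{x:mx\in U_\alpha\}$ and $\{x:mx\in V_\alpha\}$ depend, with
$d(k)=\emptyset$ if $\alpha$~is free.
Call~$S$ \emph{self-contained} if $d(k)\subseteq S$ for all $k\in S$.
Unions and intersections of self-contained sets are self-contained, and every
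countable set lies in a countable self-contained set.
For self-contained~$S$ let $P_S$ be the set of points of $Y\times2^S$ that
satisfy~\eqref{eq.P} for all $(\alpha,m)\in S$.

Every point of~$P_S$ extends to a point of~$P$.
Indeed, we can fill in the missing coordinates $(\alpha,m)$ by recursion
on~$\alpha$: the hypotheses in~\eqref{eq.P} have been decided by then, and at
most one of them holds.
It follows that points of $P_{S_1}$, \dots,~$P_{S_l}$ have a common extension
in~$P$ as soon as any two of them agree on their common coordinates, including
the one in~$Y$, for their union belongs to $P_{S_1\cup\dots\cup S_l}$.

\subsubsection*{Separation}
Any two disjoint cozero sets of~$P$ are the traces of some $U_\alpha$
and~$V_\alpha$, and then $G_\alpha$ separates them.
So $P$~is an $F$-space.
Moreover, if $C$~is a clopen subset of~$P$ that depends on $\alpha\times M$
then
\begin{equation}\label{eq.G}
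C\subseteq G_\alpha\iff C\subseteq U_\alpha
\qquad\text{and}\qquad
C\cap G_\alpha=\emptyset\iff C\subseteq V_\alpha.
\end{equation}
To see this note that $(\alpha\times M)\cup\{(\alpha,1)\}$ is self-contained.
If $x\in C\setminus U_\alpha$ then $x\restr(\alpha\times M)$ therefore has an
extension in~$P$ with value~$0$ at~$(\alpha,1)$, and that extension lies in
$C\setminus G_\alpha$.
The argument for~$V_\alpha$ is the same, and the other implications follow
from~\eqref{eq.P}.

By~\eqref{eq.G} the sets $G_\alpha$ with $\alpha$~free are distinct, so
$|\CO(P)|=\cee$.

\subsubsection*{The algebra $\CO(P)$ has the weak Freese-Nation property}
For $C\in\CO(P)$ choose a countable self-contained set $S(C)$ on which
$C$~depends, and let $W(C)$ consist of all clopen subsets of~$P$ that depend
on~$S(C)$.
This family is countable because $P_{S(C)}$ is metrizable.
Suppose that $C\subseteq C'$ and let $S=S(C)\cap S(C')$.
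The projections of $C$ and $P\setminus C'$ to~$P_S$ are disjoint, as otherwise
gluing would produce a point of $C\setminus C'$.
Separate them by a clopen subset of~$P_S$.
Its preimage belongs to $W(C)\cap W(C')$ and lies between $C$ and~$C'$.

\subsection*{Step 2}

Let $Z$ be an $M$-space that is an $F$-space of weight at most~$\cee$, and let
$s:Z\to Y$ be continuous and equivariant.
We embed $Z$ equivariantly into~$P$, as a nowhere dense $P$-set.

Any sequence $\langle C_\alpha:\alpha<\cee\rangle$ of clopen subsets of~$Z$
defines a continuous map $e:Z\to T$: the coordinate of~$e(z)$ in~$Y$
is~$s(z)$, and
\[
e(z)(\alpha,m)=1\iff mz\in C_\alpha.
\]
This map is equivariant, because $e(nz)(\alpha,m)=e(z)(\alpha,mn)$.
We choose the~$C_\alpha$ recursively.
The sets $e^{-1}[U_\alpha]$ and $e^{-1}[V_\alpha]$ are determined by~$s$ and
the $C_\beta$ with $\beta<\alpha$, and they are disjoint cozero sets.
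So we can take $C_\alpha$ to contain the first and miss the second, subject to
two further rules:
\begin{enumerate}
\item[(i)] along the free~$\alpha$ every clopen subset of~$Z$ is used
  $\cee$~times;
\item[(ii)] if $\alpha$ is not free and $e^{-1}[U_\alpha]=\emptyset$ then
  $C_\alpha=\emptyset$.
\end{enumerate}
If $me(z)=e(mz)$ belongs to~$U_\alpha$ then $mz\in C_\alpha$, and if it
belongs to~$V_\alpha$ then $mz\notin C_\alpha$.
Hence $e[Z]\subseteq P$, and by~(i) the map~$e$ is an embedding.

Note that $G_\alpha$ misses~$e[Z]$ whenever $C_\alpha=\emptyset$.
A non-empty clopen subset of~$P$ depends on $\alpha\times M$ for some
free~$\alpha$ with $C_\alpha=\emptyset$, and by~\eqref{eq.G} it meets
$G_\alpha$.
So $e[Z]$ is nowhere dense.
A non-empty $F_\sigma$-subset of~$P$ that misses~$e[Z]$ lies in a cozero
set~$U$ of~$T$ that misses~$e[Z]$.
If $(U_\alpha,V_\alpha)=(U,\emptyset)$ then $G_\alpha$ contains the
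$F_\sigma$-set and, by~(ii), misses~$e[Z]$.
So $e[Z]$ is a $P$-set.

\subsection*{Step 3}

We now assume~(a) and show that $\CO(P)$ is isomorphic to~$\pow(\N)/\fin$.
This step follows the characterization of~$\pow(\N)/\fin$ in the
$\aleph_2$-Cohen model due to Stepr\=ans and to Dow and Hart, see~\cite{DH};
we include the arguments in the form that we need.

For a subalgebra~$A$ of~$B$ and $b\in B$ put $A\restr b=\{a\in A:a\le b\}$.
Call~$B$ \emph{rich} if for every subalgebra~$A$ of cardinality less
than~$\cee$ and all countably generated ideals $I$ and~$J$ of~$A$ with
$I\cap J=\{0\}$ there is $b\in B$ such that $A\restr b=I$ and
$A\restr\lnot b=J$.

\subsubsection*{The algebra $\CO(P)$ is rich}
Let $A$, $I$ and~$J$ be given.
Because $\cee$~is regular there is an~$\alpha$ such that all members of~$A$
depend on $\alpha\times M$, and such that $U_\alpha\cap P=\bigcup I$ and
$V_\alpha\cap P=\bigcup J$.
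By~\eqref{eq.G} and compactness $b=G_\alpha$ is as required.

\subsubsection*{The equality $\covM=\cee$}
This consequence of~(a) belongs to the work of Fuchino, Geschke and
Soukup~\cite{FGS} on cardinal invariants; here is a proof.
Under~$\CH$ it is Baire's theorem, so let $\cee=\aleph_2$ and let
$\{f_\eta:\eta<\omega_1\}\subseteq\N^\N$.
We must find a function that agrees infinitely often with every~$f_\eta$.

Let $W$ witness the weak Freese-Nation property for the power set of the
tree~$2^{<\N}$.
Call a subset of the tree \emph{wide} if it contains an infinite antichain.
A set that contains infinitely many branches is wide.
For every countable family~$\calC$ of subsets of the tree that has a wide
member, list its wide members as $\langle t_n:n\in\N\rangle$, each infinitely
often.
In~$t_n$ fix an infinite antichain $\{s^\calC(n,l):l\in\N\}$ of nodes of length
at least~$n$, and put
\[
R(\calC,\eta)=\bigl\{s^\calC(n,f_\eta(n)):n\in\N\bigr\}.
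\]
This set has infinite intersection with every wide member of~$\calC$.

Build an increasing sequence $\langle\calC_\xi:\xi<\omega_1\rangle$ of
countable families, starting with $\calC_0=\{2^{<\N}\}$.
Let $\calC_{\xi+1}$ include $W(t)$ for all $t\in\calC_\xi$, and contain all
finite modifications of the complements of the sets $R(\calC_\zeta,\eta)$ with
$\zeta,\eta\le\xi$.
The union~$\calA$ has cardinality less than~$\cee$, so there is a branch~$b$
such that all members of~$\calA$ that contain~$b$ are wide.
Take $\xi$ with $W(b)\cap\calA\subseteq\calC_\xi$.

Suppose that $b\cap R(\calC_\xi,\eta)$ is finite for some~$\eta$.
Then $b$~lies in a set $t\in\calA$ whose intersection with
$R(\calC_\xi,\eta)$ is finite.
There is $t'\in W(b)\cap W(t)$ with $b\subseteq t'\subseteq t$.
This~$t'$ is a wide member of~$\calC_\xi$ that meets $R(\calC_\xi,\eta)$ in a
finite set, which is impossible.
Now let $g(n)$ be the unique~$l$ with $s^{\calC_\xi}(n,l)\in b$ if there is
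one, and $0$~otherwise.
Then $g$~agrees infinitely often with every~$f_\eta$.

\subsubsection*{The algebra $\pow(\N)/\fin$ is rich}
Given $A$, $I$ and~$J$, choose increasing sequences
$\langle I_n:n\in\N\rangle$ and $\langle J_n:n\in\N\rangle$ of subsets of~$\N$
whose classes generate $I$ and~$J$, with $I_n\cap J_n=\emptyset$.
Order $2^{<\N}\times\N$ by letting $(t,m)$ extend $(s,n)$ if $t\supseteq s$
and $m\ge n$, and on its new arguments $t$~is~$1$ in~$I_n$ and $0$~in~$J_n$.
If the class of~$a$ is in $A\setminus I$ then every $a\setminus I_n$ is
infinite.
So for each~$l$ the conditions that take the value~$0$ at a point of~$a$
above~$l$ form a dense set.
Likewise for $A\setminus J$ and the value~$1$.
Use one representative for each class, and add the dense sets that make the
length of~$s$ and the number~$n$ large.
These are fewer than $\covM$ dense sets.
A filter that meets them all yields the characteristic function of a set whose
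class is the desired~$b$.

\subsubsection*{The isomorphism}
Both algebras have cardinality~$\cee$, are rich, and have the weak
Freese-Nation property.
In each fix a witness~$W$.
We may assume that $W(0)=\{0\}$ and $W(1)=\{1\}$, after adding $0$ and~$1$ to
all other values; then $\{0,1\}$ is closed under~$W$.
Call a subalgebra \emph{tame} if it is generated by a subalgebra~$A_0$ that is
closed under~$W$ together with countably many further elements.

If $A$~is tame then every ideal $A\restr b$ is countably generated.
Indeed, $A_0\restr b$ is generated by its intersection with~$W(b)$.
An element of the algebra generated by~$A_0$ and a finite partition
$c_1,\dots,c_l$ of~$1$ has the form $\bigvee_i(a_i\wedge c_i)$ with
$a_i\in A_0$, and it is below~$b$ iff $a_i\le b\vee\lnot c_i$ for all~$i$.
So the claim holds for such algebras, and $A$~is a countable union of them.

Let $\varphi:A\to A'$ be an isomorphism between tame subalgebras, of
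cardinality less than~$\cee$, of our two algebras.
For any~$b$ in the first algebra richness provides~$b'$ in the second with
$A'\restr b'=\varphi[A\restr b]$ and
$A'\restr\lnot b'=\varphi[A\restr\lnot b]$.
Then $\varphi$~extends to an isomorphism from $A(b)$ onto~$A'(b')$.
In the same way we can add any element to the range.

If $\cee=\aleph_1$ then $\omega_1$~such steps, starting from $\{0,1\}$, give
the isomorphism.
If $\cee=\aleph_2$ we work in $\omega_2$~rounds, each of $\omega_1$~steps.
A round begins with an isomorphism between subalgebras of cardinality at
most~$\aleph_1$ that are closed under~$W$.
At every stage within the round only countably many generators have been
added, so domain and range are tame.
Bookkeeping ensures that at the end of the round both are closed under~$W$
again, and that each contains one prescribed element.
At limits we take unions, which preserves being closed under~$W$.
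After $\omega_2$~rounds we have exhausted both algebras.

Thus $P$~is homeomorphic to~$\Nstar$, and Step~2 with $Y$ a single point
proves~(b).

\subsubsection*{No fixed points}
Take $M=\Z$ and let $Y$ be the set of $y\in3^\Z$ with $y(n)\neq y(n+1)$ for
all~$n$, with the shift.
The shift has no fixed points in~$Y$, so the resulting autohomeomorphism
of~$P$ has none.
Let $g$ be an autohomeomorphism without fixed points of an $F$-space~$Z$ of
weight at most~$\cee$.
It is well known (see~\cite{KS}) that there is a continuous $c:Z\to3$ with
$c(g(z))\neq c(z)$ for all~$z$.
One partitions~$Z$ into finitely many clopen sets, each disjoint from its
image, and colours these in turn, giving~$z$ the least colour not yet given to
$g(z)$ or~$g^{-1}(z)$.
Now $s(z)=\langle c(g^n(z)):n\in\Z\rangle$ defines an equivariant map
from~$Z$ to~$Y$, and Step~2 applies.
This proves the last sentence of Theorem~\ref{thm.main}.

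\section{Can the hypothesis be weakened?}

For Theorem~\ref{thm.main} it cannot: we finish the proof by deriving~(a)
from~(d).
Let $P$ be the space of Step~1 with $M$ and~$Y$ trivial, so that
$P\subseteq2^\cee$.
It is an $F$-space of weight~$\cee$, hence by~(d) there is a surjective
homomorphism $\pi:\pow(\N)\to\CO(P)$.

\subsection*{The property of $\pow(\N)$}

Take pairwise disjoint non-empty clopen sets~$O_i$ in~$P$, points
$p_i\in O_i$, and pairwise disjoint sets $A_i\subseteq\N$ with $\pi(A_i)=O_i$,
for $i\in\N$.
Define
\[
\iota(H)=\pi\Bigl(\bigcup_{i\in H}A_i\Bigr)
\qquad\text{and}\qquad
\rho(C)=\{i:p_i\in C\}
\]
for $H\subseteq\N$ and $C\in\CO(P)$.
Both maps preserve inclusion and $\rho(\iota(H))=H$.
So if $W$~witnesses the weak Freese-Nation property of~$\CO(P)$ then
$H\mapsto\rho[W(\iota(H))]$ does so for~$\pow(\N)$.

\subsection*{The size of the continuum}

Assume that $\cee\ge\aleph_3$.
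We use~$\pi$ to define an acyclic relation at every point of~$P$, and then
glue together a point at which there is a cycle.

Choose pairwise disjoint countably infinite sets $N_\xi$, for $\xi<\omega_3$,
of free coordinates.
After enumerating~$N_\xi$ the projection onto these coordinates becomes a map
$r_\xi:P\to2^\N$.
Choose $A_{\xi,i}\subseteq\N$ with $\pi(A_{\xi,i})=\{x:r_\xi(x)(i)=1\}$.
For $n\in\N$ let $a_\xi(n)\in2^\N$ be the characteristic function of
$\{i:n\in A_{\xi,i}\}$.
With $<$ denoting the lexicographic order of~$2^\N$ put, for $\xi\neq\eta$,
\[
C_{\xi,\eta}=\pi\bigl(\{n:a_\xi(n)<a_\eta(n)\}\bigr).
\]
Since $\pi$~is a homomorphism we have
\begin{equation}\label{eq.cycle}
C_{\xi,\eta}\cap C_{\eta,\zeta}\cap C_{\zeta,\xi}=\emptyset
\end{equation}
for distinct $\xi$, $\eta$ and~$\zeta$.
We also have
\begin{equation}\label{eq.less}
r_\xi(x)<r_\eta(x)\implies x\in C_{\xi,\eta}.
\end{equation}
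Indeed, let $i$ be the first place where $r_\xi(x)$ and $r_\eta(x)$ differ.
The set of~$n$ for which $a_\xi(n)$ and $a_\eta(n)$ agree with $r_\xi(x)$ and
$r_\eta(x)$, respectively, up to and including~$i$ is a finite Boolean
combination of sets $A_{\xi,l}$ and~$A_{\eta,l}$.
Its image under~$\pi$ contains~$x$ and is contained in~$C_{\xi,\eta}$.

Let $S_{\xi,\eta}=S_{\eta,\xi}$ be a countable self-contained set that
includes $N_\xi\cup N_\eta$ and on which $C_{\xi,\eta}$ and $C_{\eta,\xi}$
depend.
It meets only countably many of the~$N_\zeta$.
As in the free set theorem of Kuratowski and Sierpi\'nski, we choose in turn
\begin{itemize}
\item $\zeta\in\omega_3\setminus\omega_2$ such that $N_\zeta$ misses
  $S_{\xi,\eta}$ for all distinct $\xi,\eta<\omega_2$;
\item $\eta\in\omega_2\setminus\omega_1$ such that $N_\eta$ misses
  $S_{\xi,\zeta}$ for all $\xi<\omega_1$;
\item $\xi<\omega_1$ such that $N_\xi$ misses $S_{\eta,\zeta}$.
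\end{itemize}
Rename these three ordinals $0$, $1$ and~$2$, and read indices modulo~$3$.
The sets
\[
S_i=S_{i-1,i}\cap S_{i,i+1}
\qquad\text{and}\qquad
R=S_{0,1}\cap S_{1,2}\cap S_{2,0}
\]
are self-contained.
They satisfy $S_i\cap S_{i+1}=R$ and $N_i\subseteq S_i\setminus R$.

Fix $q\in P_R$ and a strictly increasing sequence $\langle t_n:n\in\N\rangle$
in~$2^\N$.
The coordinates in~$N_i$ are free and lie outside~$R$, so $q$~has an extension
$q_{i,n}\in P_{S_i}$ at which $r_i$ takes the value~$t_n$.
The spaces~$P_{S_i}$ are compact and metrizable.
After passing to a subsequence we may assume that, for each~$i$, the sequence
$\langle q_{i,n}:n\in\N\rangle$ converges to a point~$q_i$.

By gluing, $q_{i,n}$ and $q_{i+1,n+1}$ have a common extension in~$P$, and
by~\eqref{eq.less} this extension belongs to~$C_{i,i+1}$.
Let $x_i$ be a cluster point of these extensions as $n\to\infty$.
Then $x_i\in C_{i,i+1}$, and $x_i$~extends both $q_i$ and~$q_{i+1}$.
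The restrictions $x_{i-1}\restr S_{i-1,i}$ and $x_i\restr S_{i,i+1}$ therefore
agree on their common domain~$S_i$.
Gluing the three restrictions we obtain a point of
$C_{0,1}\cap C_{1,2}\cap C_{2,0}$, which contradicts~\eqref{eq.cycle}.
Hence $\cee\le\aleph_2$, and Theorem~\ref{thm.main} is proved.

\subsection*{What is left}

For the smaller class of closed subspaces of~$\Nstar$ we have a sufficient
condition, (a), and a necessary one, a $K$-Lusin set of cardinality~$\cee$,
but no characterization.
The two conditions are not equivalent: after adding $\aleph_3$~Cohen reals to
a model of~$\CH$ the second holds and the first fails.
Brian and Dow~\cite{BD} showed that this model has non-trivial
autohomeomorphisms of~$\Nstar$.
We do not know whether one of them is universal.
By Theorem~\ref{thm.test} this depends only on whether the pair $(X,\sigma)$
of Section~\ref{sec.test} can be extended.

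\end{document}
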